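# Exact Scaling Exponents for a Trapped Immiscible Binary Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the magnetic fluctuations and the mixing gap of a harmonically trapped two-component Bose-Einstein condensate scale on the immiscible side of its phase transition. Numerical Bogoliubov calculations gave the exponents $\gamma\simeq1.30$ and $\nu z=0.60(3)$. For the same equations, we prove that a large cloud has $\gamma=3/2$ and $\nu z=2/3$. The susceptibility of a cell covering half of the cloud comes from the interface, and we obtain its amplitude in closed form. The gap scales as the energy of a minority atom at the cloud surface, until it reaches the trap frequency. Immediately at the transition of a finite cloud, the exponents instead equal those of the miscible side. The fitted values lie between these two limits.

## I. Introduction

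Atomic gases allow a phase transition to be studied through the statistics of repeated *in situ* images [1]. Binary condensates are a natural setting for such work. Their components separate when the intercomponent repulsion $g_{12}$ exceeds a critical value $g_c$ [2,3], and this repulsion can be varied relative to the intracomponent one [4].

Bisset, Wilson and Ticknor [5] calculated the Bogoliubov modes and number fluctuations of a quasi-two-dimensional mixture near this transition. They fitted the gap $\Delta$ and the magnetic susceptibility $\chi$ to
$$\Delta\sim|\delta|^{\nu z},\qquad \chi\sim|\delta|^{-\gamma},\qquad \delta=1-g_{12}/g_c. \tag{1}$$
The miscible side gave $\nu z\simeq1/2$ and $\gamma\simeq1$. On the immiscible side they found $\nu z=0.60(3)$ for the mixing modes and $\gamma\simeq1.30$ for a half-cloud cell.

Much is known about the separated state itself. The weakly segregated interface and its waves have been described analytically [6,7], and its limiting profile and energy have been justified rigorously [8,9]. Trapped mixing and bending modes were classified numerically [10], and the threshold was estimated variationally [11,12]. The closest rigorous work is that of Contreras, Pelinovsky and Slastikov [13], who treated the bifurcation and Thomas-Fermi limit of mirror-symmetric domain walls in a one-dimensional trap. To our knowledge, the immiscible exponents of Ref. [5] have not been derived.

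In this paper we derive them from the full two-dimensional Gross-Pitaevskii and Bogoliubov equations, without a local density approximation. The main step is a lower bound on the fluctuation energy that holds uniformly in the bulk, at the interface, at the surface, and where the interface meets the surface.

## II. Formalism

We consider $N$ atoms per component in the trap $V=(x^2+\lambda^2y^2)/2$, with $\lambda=\omega_y/\omega_x\ge1$ fixed and $\hbar=m=\omega_x=k_B=1$. For unit-normalized real order parameters, the energy divided by $N$ is
$$E=\int d^2r\left[\tfrac12|\nabla\psi_1|^2+\tfrac12|\nabla\psi_2|^2+V\rho+\tfrac g2\rho^2+\epsilon\,\psi_1^2\psi_2^2\right]. \tag{2}$$
Here $\rho=\psi_1^2+\psi_2^2$, $g=g_{11}=g_{22}$ and $\epsilon=g_{12}-g>0$. The couplings include the factor $N$. We study the side-by-side state of Ref. [5], defined as the minimizer of $E$ among pairs with the mirror-exchange symmetry $\psi_2(x,y)=\psi_1(-x,y)$.

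We use sum and difference fields, as has been done for untrapped interfaces [14,15]:
$$s=(\psi_1+\psi_2)/\sqrt2,\qquad t=(\psi_1-\psi_2)/\sqrt2,\qquad \psi=(s,t).$$
The field $s$ is even in $x$ and $t$ is odd. From now on, integrals, scalar products and norms refer to the half plane $x>0$, so $\int\rho=1$.

The interaction energy density is $\frac g2(s^2+t^2)^2+\frac\epsilon4(s^2-t^2)^2$, which is strictly convex in $(s^2,t^2)$. The kinetic energy is also convex in these densities [16]. The minimizer with $s,t\ge0$ is therefore unique. Replacing $(s,t)$ by $(\max\{s,t\},\min\{s,t\})$ leaves $E$ unchanged, so $s\ge t$. By the maximum principle $\psi_2>0$, and either $t\equiv0$ (miscible) or $t>0$ for $x>0$ (immiscible).

Write the chemical potential as $\mu=R^2/2$, and measure lengths in units of $R$ and energies in units of $R^{-2}$. This leaves $g$ and $\epsilon$ unchanged. We keep $\Delta$, $T$ and $\chi$ in oscillator units. With
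$$a=a_0(1-x^2-\lambda^2y^2),\qquad a_0=R^4/2g,\qquad H_0=-\tfrac12\nabla^2+g(\rho-a),$$
the stationary equations are
$$H_ss=0,\qquad H_tt=0,\qquad H_{s,t}=H_0\pm\tfrac\epsilon2(s^2-t^2). \tag{3}$$
We have $H_s\ge0$, and $H_t\ge0$ on odd functions. When $t\equiv0$, the latter follows from minimality.

Consider a symmetric perturbation $\psi+f+ip$, with $f_s,p_s$ even and $f_t,p_t$ odd. Its second-order energy on the half plane is $Q_+(f)+Q_-(p)$, where
$$Q_+(f)=K(f)+\int\left[2g(sf_s+tf_t)^2+\epsilon(sf_s-tf_t)^2\right], \tag{4}$$
$$Q_-(p)=K(p)+\epsilon\int(sp_t-tp_s)^2, \tag{5}$$
and $K(f)=(f_s,H_sf_s)+(f_t,H_tf_t)$. For $t>0$, Eq. (3) gives
$$K(f)=\tfrac12\int\left[s^2|\nabla(f_s/s)|^2+t^2|\nabla(f_t/t)|^2\right]. \tag{6}$$

Number conservation requires $f\perp\psi$. Let $L_\pm$ be the operators of the forms $Q_\pm$ on this subspace. The Bogoliubov modes satisfy $L_+f_j=\omega_jp_j$, $L_-p_j=\omega_jf_j$ and $(f_j,p_j)=1$. The mixing gap is the lowest frequency in this symmetric sector, $\Delta=\omega_{\min}/R^2$, and
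$$\frac1{\omega_{\min}}=\sup_{f\perp\psi,\;p}\frac{|(f,p)|}{\sqrt{Q_+(f)Q_-(p)}}. \tag{7}$$
The sector excludes the bending modes, in which the interface is displaced.

Let $M$ be the difference of the two atom numbers in the cell $x>0$. Since both populations are fixed and equal, $M$ is invariant under mirror exchange. Only symmetric modes therefore change it at first order. The change is $Nm(f)$, with
$$m(f)=2\int(tf_s+sf_t)=-4\int\psi_2f_2,\qquad f_2=(f_s-f_t)/\sqrt2, \tag{8}$$
where the second form uses $f\perp\psi$. The Bogoliubov variance and the static susceptibility per atom are
$$\frac{\delta M^2}N=\frac18\sum_jm(f_j)^2\coth\frac{\omega_j}{2R^2T},\qquad
\chi=\frac{R^2}4\sum_j\frac{m(f_j)^2}{\omega_j}=\frac{R^2}4\sup_{f\perp\psi}\frac{m(f)^2}{Q_+(f)}. \tag{9}$$

## III. Results

By the *large-cloud limit* we mean any sequence with
$$g\to\infty,\qquad \epsilon\to\infty,\qquad \epsilon/g\to0 .$$
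The relative rates are arbitrary. We will see that $g_c=g+O(1)$, so $\epsilon\simeq g|\delta|$ and the limit covers $1/g\ll|\delta|\ll1$.

Our main result is that, in this limit,
$$\chi\simeq\frac{\pi}{2\lambda g}\,|\delta|^{-3/2}, \tag{10}$$
$$\Delta\asymp\min\left\{g^{1/6}|\delta|^{2/3},\,1\right\}, \tag{11}$$
and, at every temperature,
$$0\le\delta M^2/N-T\chi\le C\,(g|\delta|)^{-1/2}. \tag{12}$$
Here $\simeq$ means that the ratio tends to one, and $\asymp$ means that it stays between two positive constants. Constants $c$ and $C$ depend only on $\lambda$ unless they carry a subscript. All estimates hold sufficiently far along the sequence.

The proofs use $a_+=\max\{a,0\}$ and
$$d=g^{-1/3},\qquad l=\epsilon^{-1/3},\qquad b=a_++l,\qquad \xi=(2\epsilon b)^{-1/2}.$$
The lengths $d$ and $l$ are the surface thicknesses for density and spin, and $\xi$ is the local spin healing length. Note that $d\ll l\ll1$, $\xi\le l$ and $\epsilon l=l^{-2}=\epsilon^{2/3}$.

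### A. Total density

Let $\eta>0$ solve the one-component equation $H_\eta\eta=0$ in the whole plane, where $H_\eta=-\frac12\nabla^2+g(\eta^2-a)$. For this equation, a nonnegative finite-energy subsolution lies below any positive finite-energy supersolution [17].

Equation (3) and the inequality $\nabla^2\sqrt\rho\ge\psi\cdot\nabla^2\psi/\sqrt\rho$ show that $\sqrt\rho$ is a subsolution. Inserting $\sqrt2s$ leaves the remainder $(g-\epsilon/2)(s^2-t^2)\sqrt2s\ge0$, so $\sqrt2s$ is a supersolution. Hence
$$\eta^2/2\le s^2\le\rho\le\eta^2. \tag{13}$$

The same principle gives Thomas-Fermi estimates of the usual kind [18]:
$$a_0\asymp1,\qquad |\eta^2-a_+|\le Cd,\qquad \eta^2\le Cd\,e^{a/(Cd)}\quad(a<0). \tag{14}$$
To check them, put $d_0=R^{-4/3}$, which is below one because $\mu$ exceeds the zero-point energy. A supersolution is $(a_0d_0)^{1/2}F\big(a/(a_0d_0)\big)$, where
$$F(Z)=(Z+2\lambda)^{1/2}\quad(Z\ge0),\qquad F(Z)=(2\lambda)^{1/2}e^{Z/4\lambda}\quad(Z<0).$$
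Multiples of the lowest Dirichlet eigenfunction on disks of radius $d_0$ are subsolutions, and give $\eta^2\ge a-Ca_0d_0$. Since $1\le\int\eta^2\le2$, the upper barrier forces $a_0\ge c$ and thus $R\to\infty$. The lower barrier then gives $a_0\le C$. Therefore $d_0\asymp d$, and Eq. (14) follows.

Differentiating the equation for $\eta$ gives $(H_\eta+2g\eta^2)\partial_x\eta=g\eta\,\partial_xa\le0$ for $x>0$. Thus $\eta$ decreases with $|x|$, and likewise with $|y|$.

Next, test $H_ss=0$ against a bump function $\zeta\ge0$ of radius comparable to $\epsilon^{-1/2}$, placed in a fixed compact subset of $\{a>0\}$. The mean of $(\rho-a)s\zeta$ over its support is $O(\epsilon/g)$. As $\rho-a\le Cd$ and $s$ is bounded below there, the mean of $|\rho-a|$ over every such disk tends to zero, uniformly. Normalization then gives
$$a_0\to4\lambda/\pi,\qquad R^4\simeq8\lambda g/\pi. \tag{15}$$

### B. Energy of fluctuations

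We first control functions near the surface. For $d\le h\ll1$ and any $u$,
$$\int_{a<h}\eta^2u^2\le Ch^2\int\eta^2|\nabla u|^2+C\int_{h<a<2h}\eta^2u^2. \tag{16}$$
Along a ray from the origin, monotonicity of $\eta$ gives
$$\eta(r)|u(r)|\le\eta(r')|u(r')|+\int_{r'}^r\eta|\nabla u|\qquad(r'<r).$$
Squaring, and averaging $r'$ over $h<a<2h$, bounds the contribution of the layer $-2h<a<h$. For the exterior, let $\zeta$ vanish for $a>-h$ and equal one for $a<-2h$. Since $H_\eta\ge-ga$,
$$\tfrac12\int\eta^2|\nabla(\zeta u)|^2=(\zeta\eta u,H_\eta\,\zeta\eta u)\ge gh\int\zeta^2\eta^2u^2.$$
Now $gh\ge h^{-2}$ completes the proof of Eq. (16).

Take $h=l$ and use $s^2\asymp b$ for $a>l$. This yields
$$I(u)\equiv\int\left[\tfrac12s^2|\nabla u|^2+\epsilon s^4u^2\right]\ge c\epsilon\int b\,s^2u^2. \tag{17}$$
Because $H_t=H_s-\epsilon(s^2-t^2)$, every odd $v$ satisfies
$$\big(v,(H_t+2\epsilon s^2)v\big)\ge I(v/s)\ge c\epsilon\int b\,v^2. \tag{18}$$

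We next show that the polarization is bounded below away from the interface and the surface. The ratio $\tau=t/s\in[0,1]$ solves
$$-\nabla\cdot(s^2\nabla\tau)=2\epsilon s^4(1-\tau^2)\tau. \tag{19}$$
We claim that, for each fixed $\kappa>0$,
$$\tau\ge c_\kappa>0\quad\text{on}\quad G_\kappa=\{a\ge\kappa l,\ x\ge\kappa\xi\}. \tag{20}$$

Consider a disk in $x>0$ of radius $\Lambda\xi$, centered where $a\ge C_\Lambda l$, so that $s^2$ is comparable to its central value throughout. Test $H_t\ge0$ with $s$ times the lowest Dirichlet eigenfunction of the disk. The result is $1-\sup\tau^2\le C/\Lambda^2$. Fix $\Lambda$ large enough that $\sup\tau\ge1/2$.

From any point of $G_\kappa$ we can reach such a disk by moving inward by $O(l)$, if necessary, and then along $x$ by $O(\xi)$. This path is covered by at most $C_\kappa$ disks of radius $c_\kappa\xi$ in $\{a>\kappa l/2,\ x>0\}$. On each of them, after rescaling, Eq. (19) is a uniformly elliptic linear equation for $\tau$ with a bounded potential. Harnack's inequality [19] gives Eq. (20). In particular $t\not\equiv0$ along every large-cloud sequence, which shows that $g_c=g+O(1)$.

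We can now prove the central estimate,
$$Q_+(f)\ge c\epsilon\int b\,|f|^2. \tag{21}$$
For $2g\ge\epsilon$, Eq. (4) implies
$$Q_+(f)\ge\big(f_s,(H_s+2\epsilon s^2)f_s\big)+\big(f_t,(H_t+2\epsilon t^2)f_t\big).$$
The first term is at least $I(f_s/s)$. For the second, put $u=f_t/s$. Equation (18) gives
$$I(u)\le(f_t,H_tf_t)+2\epsilon\int s^2f_t^2 .$$
We split the last term among three regions.

- Where $a<\kappa l$, we have $s^2\le C(\kappa l+d)$. By Eq. (17), the contribution is at most $C(\kappa+d/l)I(u)$.
- Where $x<\kappa\xi$, we have $b(x,y)\asymp b(0,y)$ and $\epsilon s^2\le C\xi^{-2}$. Since $u(0,y)=0$ and $\eta$ decreases with $x$, we have $\int_0^{x_0}\eta^2u^2dx\le x_0^2\int_0^{x_0}\eta^2u_x^2\,dx$. The contribution is thus at most $C\kappa^2I(u)$.
- On $G_\kappa$, the contribution is at most $2\epsilon c_\kappa^{-2}\int t^2f_t^2$.

Fix $\kappa$ so that the first two contributions total at most $I(u)/2$. Then $I(u)\le C\big(f_t,(H_t+2\epsilon t^2)f_t\big)$, and Eq. (17) gives Eq. (21).

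### C. Mixing gap

For the upper bound we use the spin rotation $f=w\,(-t,s)$, where $w$ vanishes at $x=0$. It leaves the total density unchanged to first order. Equations (3)–(5) give the exact expressions
$$Q_-(f)=\int\left[\tfrac12\rho|\nabla w|^2+4\epsilon s^2t^2w^2\right],\qquad
Q_+(f)=Q_-(f)-\epsilon\int(s^2-t^2)^2w^2. \tag{22}$$
Let $w$ be a bump of radius $l$ in the layer $l<a<Cl$. Then $Q_\pm(f)\le C\epsilon^{2/3}\|f\|^2$, and taking $p=f$ in Eq. (7) gives $\omega_{\min}\le C\epsilon^{2/3}$. The center-of-mass oscillation along $y$ is also symmetric, so $\Delta\le\lambda$.

For the lower bound, take any $f\perp\psi$ and any $p$. Set $\theta=p_s/s$ and $v=p_t-t\theta$. For any constant $\bar\theta$,
$$(f,p)=\int(\psi\cdot f)(\theta-\bar\theta)+\int f_tv. \tag{23}$$
Since $t\le s$, Eqs. (5), (6) and (18) give
$$Q_-(p)\ge\int\left[\tfrac14t^2|\nabla(v/t)|^2+\epsilon s^2v^2\right]=\tfrac12\big(v,(H_t+2\epsilon s^2)v\big)\ge c\epsilon^{2/3}\|v\|^2. \tag{24}$$
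Equation (21) gives $Q_+(f)\ge c\epsilon^{2/3}\|f\|^2$. The last term of Eq. (23) is therefore at most $C\epsilon^{-2/3}\sqrt{Q_+Q_-}$ in magnitude.

For the first term, choose $h\asymp d$ large enough that $\eta^2\asymp a$ for $a>h$. We use the Hardy-Poincaré inequality [20] on the ellipse $\{a>h\}$. If $D$ is the distance to its boundary, this states that $\int D^{-1/2}(\theta-\bar\theta)^2\le C\int D^{3/2}|\nabla\theta|^2$ for a suitable $\bar\theta$. As $D\le Ca$,
$$\int_{a>h}a^{-1/2}(\theta-\bar\theta)^2\le CQ_-(p).$$
Equation (16) then gives
$$\int_{a<h}\eta^2(\theta-\bar\theta)^2\le C(d^2+d^{3/2})Q_-(p)\le Cg^{-1/2}Q_-(p).$$
In the region $a>h$ we use $\|\psi\cdot f\|^2\le Q_+/2g$, and in $a<h$ we use $|\psi\cdot f|\le\eta|f|$. The first term of Eq. (23) is then at most $C(g^{-1/2}+\epsilon^{-1/3}g^{-1/4})\sqrt{Q_+Q_-}$. Altogether,
$$1/\omega_{\min}\le C\left(\epsilon^{-2/3}+g^{-1/2}\right).$$
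Since $R^2\asymp g^{1/2}$, this proves Eq. (11).

The lower bound on mixing frequencies persists when density oscillations lie below them. The spin part of the norm $(f_j,p_j)=1$ is
$$\int\frac{(sf_t-tf_s)(sp_t-tp_s)}{\rho},$$
and its magnitude is at most $\|f\|\|v\|\le C\omega_j\epsilon^{-2/3}$. Any symmetric mode with a fixed positive spin fraction thus has a frequency at least of order $g^{1/6}|\delta|^{2/3}$ in oscillator units.

### D. Magnetic fluctuations

According to Eq. (8), the source of magnetic fluctuations is the minority field $\psi_2$. We first show that it is concentrated at the interface. For some $\sigma>0$,
$$\int(1+x/\xi)^{2\sigma}\,b^{-1-2\sigma}\,\psi_2^2\le C\epsilon^{-1/2}. \tag{25}$$

We use Agmon's method [21]. The operator $H_0+\epsilon\psi_1^2=H_t+\epsilon s^2+\epsilon st$ annihilates $\psi_2$. On functions vanishing at $x=0$, it is at least $\frac12(H_t+2\epsilon s^2)$. Hence Eq. (18) gives, for any weight $W$ vanishing at $x=0$,
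$$\int\psi_2^2|\nabla W|^2\ge c_0\epsilon\int b\,W^2\psi_2^2 ,$$
with a constant $c_0>0$. Choose
$$B=a_++\Lambda l,\qquad Z=x\sqrt{\epsilon B},\qquad W=B^{-1-\sigma}\min\{Z,Z^\sigma\}.$$
For $Z>1$,
$$|\nabla W|/W\le C/(\Lambda l)+\sigma/x\le\left(C/\Lambda+\sigma\sqrt\Lambda\right)\sqrt{\epsilon b}.$$
Fix $\Lambda$ large and then $\sigma<1/4$ small, so that $|\nabla W|^2\le c_0\epsilon bW^2/2$ in this region. For $Z<1$ we have $|\nabla W|^2\le C\epsilon b^{-1-2\sigma}$. The left side of Eq. (25) is therefore bounded by
$$C\int_{Z<1}b^{-1-2\sigma}\eta^2\le C\epsilon^{-1/2}\int dy\;b(0,y)^{-3/2-2\sigma}\eta(0,y)^2.$$
By Eq. (14) and $\sigma<1/4$, the last integral is bounded. This proves Eq. (25).

Now let $\bar a(y)=a(0,y)$ and $X=x\sqrt{2\epsilon\bar a}$ for $|y|<1/\lambda$, and define
$$\mathcal D_\kappa=\{\bar a>\kappa,\ \kappa<X<1/\kappa\}.$$
The strip $\{\bar a>\kappa,\ X<\kappa\}$ contributes at most $C\kappa\epsilon^{-1/2}$ to $\int\psi_2^2/b$. Everywhere else outside $\mathcal D_\kappa$, either $b$ is small or $x/\xi$ is large, so Eq. (25) applies. With Eq. (21) and the Cauchy-Schwarz inequality, we obtain
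$$\Big|\int_{\text{outside }\mathcal D_\kappa}\psi_2f_2\Big|^2\le o_\kappa(1)\,\epsilon^{-3/2}Q_+(f), \tag{26}$$
where $o_\kappa(1)\to0$ as $\kappa\to0$ after the large-cloud limit.

To find the profile inside $\mathcal D_\kappa$, magnify by $\sqrt{2\epsilon\bar a}$ around any sequence of points $(0,y)$ converging to a point where $\bar a>0$. The odd function $\tau$ solves Eq. (19) across the interface. Interior Hölder and energy estimates [19] give a subsequence that converges locally uniformly and weakly in $H^1$. By Sec. III A, $s^2=\rho/(1+\tau^2)$ converges in the mean to $\bar a/(1+\tau^2)$. The limit of $\phi=2\arctan\tau$ therefore solves
$$-\nabla^2\phi=\sin\phi\cos\phi,\qquad 0<\phi\le\pi/2\quad(X>0),\qquad \phi|_{X=0}=0,$$
with positivity supplied by Eq. (20).

We now use a theorem of Berestycki, Caffarelli and Nirenberg [22]. Suppose that $\mathcal F$ is Lipschitz, positive on $(0,\phi_*)$, nonpositive beyond $\phi_*$, bounded below by $c\phi$ near zero, and nonincreasing just below $\phi_*$. Then $-\nabla^2\phi=\mathcal F(\phi)$ has at most one bounded positive solution in a half space with zero boundary values. Taking $\phi_*=\pi/2$ and $\mathcal F=0$ beyond it identifies the limit as the familiar kink [6,13]:
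$$s\to\sqrt{\bar a}\cos\tfrac\phi2,\qquad t\to\sqrt{\bar a}\sin\tfrac\phi2,\qquad \sin\phi=\tanh X. \tag{27}$$
The convergence is bounded and in measure on each $\mathcal D_\kappa$, in the coordinates $(X,y)$.

For a lower bound on $\chi$, take $f=w\,(-t,s)$ with a fixed smooth $w(X,y)$ supported in some $\mathcal D_\kappa$. Derivatives along $y$ are smaller than those along $x$ by a factor $\epsilon^{-1/2}$. Equations (8), (22) and (27) give
$$\epsilon^{-1/2}Q_+\to\int dy\,\frac{\bar a^{3/2}}{\sqrt2}\,q(w),\qquad
\epsilon^{1/2}m\to\int dy\,\sqrt{2\bar a}\int_0^\infty w\,\mathrm{sech}X\,dX, \tag{28}$$
where
$$q(w)=\int_0^\infty\left[w_X^2+(1-2\,\mathrm{sech}^2X)w^2\right]dX.$$
Writing $w=u\,\mathrm{sech}X$, we have $q=\int u_X^2\,\mathrm{sech}^2X\,dX$ and $\int w\,\mathrm{sech}X\,dX=\int(1-\tanh X)u_X\,dX$. Thus
$$\Big(\int_0^\infty w\,\mathrm{sech}X\,dX\Big)^2\le q(w)\int_0^\infty e^{-2X}dX=\tfrac12q(w). \tag{29}$$
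Equality holds for $u_X=(1+e^{-2X})/2$ with $u(0)=0$, and the corresponding $w$ can be approximated by compactly supported functions. Optimizing the amplitude at each $y$ gives
$$\liminf\;\epsilon^{3/2}\sup_f\frac{m(f)^2}{Q_+(f)}\ge\sqrt2\int\frac{dy}{\sqrt{\bar a}}. \tag{30}$$

For the matching upper bound, normalize the maximizers by $Q_+(f)=\epsilon^{1/2}$, and set $\alpha=f_s/s$ and $\beta=f_t/t$. Every term in Eqs. (4) and (6) is pointwise nonnegative. We may therefore discard the $y$ derivatives and restrict the domain:
$$1\ge\int_{\mathcal D_\kappa}\frac{dX\,dy}{\sqrt{2\bar a}}\left[\bar a\,(s^2\alpha_X^2+t^2\beta_X^2)+\frac{2g}\epsilon(s^2\alpha+t^2\beta)^2+(s^2\alpha-t^2\beta)^2\right].$$
By Eq. (20), $\alpha$, $\beta$ and their $X$ derivatives are bounded in $L^2(\mathcal D_\kappa)$. Pass to a subsequence that converges weakly for every $\kappa$.

Since $g/\epsilon\to\infty$, the limit obeys $s^2\alpha+t^2\beta=0$. It thus has the form $\alpha=-w\tanh(X/2)$, $\beta=w\coth(X/2)$. Lower semicontinuity gives
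$$1\ge\int dy\,\frac{\bar a^{3/2}}{\sqrt2}\,\tilde q(w),\qquad
\tilde q(w)=\int_0^\infty\left[\alpha_X^2\cos^2\tfrac\phi2+\beta_X^2\sin^2\tfrac\phi2+w^2\sin^2\phi\right]dX.$$
For compactly supported $w$, one integration by parts shows that $\tilde q=q$. If $\tilde q(w)$ is finite, then $w$ is square integrable at infinity, and Hardy's inequality makes $\beta$ square integrable near zero. Cutting $w$ off at both ends therefore converges in $\tilde q$. Hence Eq. (29) holds with $\tilde q$ in place of $q$.

Weak convergence on $\mathcal D_\kappa$, together with Eq. (26), gives the limit of $\epsilon^{1/2}m$ stated in Eq. (28). The Cauchy-Schwarz inequality in $y$ then bounds the upper limit by the right side of Eq. (30). Finally, $\int dy\,\bar a^{-1/2}=\pi/(\lambda\sqrt{a_0})$, so Eqs. (9) and (15) yield
$$\chi\simeq\frac{R^2}4\,\frac{\sqrt2\,\pi}{\lambda\sqrt{a_0}}\,\epsilon^{-3/2}=\frac{\pi\sqrt g}{2\lambda}\,\epsilon^{-3/2}.$$
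This is Eq. (10).

To include quantum fluctuations, use $1/u\le\coth u\le1+1/u$ in Eq. (9). The excess $\delta M^2/N-T\chi$ lies between zero and $\frac18\sum_jm(f_j)^2$. Equations (5) and (21) give
$$Q_-(f)\le K(f)+\epsilon\int\rho|f|^2\le CQ_+(f).$$
Operator monotonicity of the square root then implies
$$\sum_j|f_j\rangle\langle f_j|=L_+^{-1/2}\left(L_+^{1/2}L_-L_+^{1/2}\right)^{1/2}L_+^{-1/2}\le\sqrt C.$$
Hence $\sum_jm(f_j)^2\le C\int\psi_2^2\le C\epsilon^{-1/2}$, by Eq. (25). This proves Eq. (12).

### E. Threshold of a finite cloud

For comparison, we now fix $g$ and let $\delta\to0$. This limit follows from the standard Landau, or Lyapunov-Schmidt, reduction (cf. Refs. [11,13]).

Evaluate $H_t$ on the mixed solution $t=0$. Let $e$ be its lowest eigenvalue on odd functions and $t_0>0$ the normalized eigenfunction. By convexity, the mixed solution is the minimizer exactly when $e\ge0$. This solution is a nondegenerate minimizer of a one-component problem, so $e$ is analytic in $\epsilon$. It therefore vanishes at the transition as $\delta^n$, with $n$ a positive integer.

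At the transition, $(0,t_0)$ spans the kernel of $L_+$. Writing $t=At_0+\dots$ and eliminating the other directions gives the even energy function $eA^2+c_4A^4+O(A^6)$. At $\delta=0$,
$$c_4=\min_{f_s}\left\{(f_s,H_sf_s)+\int\left[\tfrac g2(2sf_s+t_0^2)^2+\tfrac\epsilon4(2sf_s-t_0^2)^2\right]\right\}>0,$$
where the minimum is subject to $\int(2sf_s+t_0^2)=0$.

To leading order, the soft eigenvalue of $L_+$ is thus $e$ on the miscible side and $e+6c_4A^2=2|e|$ on the immiscible side. The operator $L_-$ stays strictly positive, and the soft direction has $m=2(s,t_0)>0$. Equations (7) and (9) give $\gamma=n$ and $\nu z=n/2$ on both sides. A simple crossing has $n=1$, which is the case indicated by the miscible fit $\nu z=0.505$ of Ref. [5].

## IV. Discussion

Both new exponents have a simple origin. On the miscible side, the whole cell responds with a susceptibility proportional to $1/\epsilon$. On the immiscible side, only a strip of width $\xi\propto\epsilon^{-1/2}$ responds, which gives $\gamma=1+1/2$. A minority atom, meanwhile, sees a potential $\epsilon\rho$ that rises linearly inward from the surface. Balancing its kinetic energy $l^{-2}$ against $\epsilon l$ gives $\nu z=2/3$.

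| Immiscible regime | $\gamma$ | $\nu z$ |
|---|---|---|
| Fixed $g$, $\delta\to0$ (simple crossing) | $1$ | $1/2$ |
| Fits of Ref. [5] at $g=500$ | $1.30$ | $0.60(3)$ |
| Large cloud | $3/2$ | $2/3$ |

**Table I.** Exponents on the immiscible side. The large-cloud gap exponent applies for $g^{-1}\ll|\delta|\ll g^{-1/4}$, where the gap lies below the trap frequency.

In Ref. [5] the transition occurs at $\epsilon\approx3.6$, while the fits extend to $\epsilon\approx104$ for $\gamma$ and $\epsilon\approx155$ for $\nu z$. These ranges run from the threshold to well beyond it. Neither fitted value is the exponent of either limit, and both lie between the limiting values (Table I). We therefore interpret them as effective exponents of the crossover, although we have not computed that crossover at $g=500$.

Equations (10) and (12) also give a prediction with no adjustable parameter. For $T\gg|\delta|\mu$,
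$$\delta M^2/N\simeq\frac{\pi T}{2\lambda g}\,|\delta|^{-3/2}.$$
The parameters of Ref. [5] give $|\delta|\mu\lesssim4$ over the susceptibility fit, compared with $T=7.8$.

Our statements concern Bogoliubov theory, with $M$ linearized in the field fluctuations. They omit the higher-order contributions of thermal minority atoms and of large interface displacements. We have defined the stationary state by its symmetry and have not studied its antisymmetric modes, which do not enter $\chi$ or $\Delta$. The prefactor in Eq. (11) and the rate of convergence in Eq. (10) remain open.

## V. Summary

We have derived the immiscible scaling of a harmonically trapped binary condensate from the two-dimensional Gross-Pitaevskii and Bogoliubov equations. In a large cloud, the half-cloud susceptibility is asymptotic to $\pi|\delta|^{-3/2}/(2\lambda g)$, and the mixing gap is of order $\min\{g^{1/6}|\delta|^{2/3},1\}$. The exponents $\gamma=3/2$ and $\nu z=2/3$ arise from the interface and the cloud surface, respectively, and they replace the fitted values $1.30$ and $0.60(3)$ as the asymptotic laws.

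## References

[1] C.-L. Hung, X. Zhang, N. Gemelke, and C. Chin, Nature **470**, 236 (2011).

[2] E. Timmermans, Phys. Rev. Lett. **81**, 5718 (1998).

[3] P. Ao and S. T. Chui, Phys. Rev. A **58**, 4836 (1998).

[4] S. B. Papp, J. M. Pino, and C. E. Wieman, Phys. Rev. Lett. **101**, 040402 (2008).

[5] R. N. Bisset, R. M. Wilson, and C. Ticknor, *Scaling of fluctuations in a trapped binary condensate*, arXiv:1409.6074.

[6] R. A. Barankov, Phys. Rev. A **66**, 013612 (2002).

[7] I. E. Mazets, Phys. Rev. A **65**, 033618 (2002).

[8] C. Sourdis, *On the weak separation limit of a two-component Bose-Einstein condensate*, arXiv:1611.04470.

[9] M. Goldman and B. Merlet, SIAM J. Math. Anal. **49**, 1947 (2017).

[10] C. Ticknor, Phys. Rev. A **88**, 013623 (2013); **89**, 053601 (2014).

[11] R. Navarro, R. Carretero-González, and P. G. Kevrekidis, Phys. Rev. A **80**, 023613 (2009).

[12] R. N. Bisset, P. G. Kevrekidis, and C. Ticknor, *Enhanced quantum spin fluctuations in a binary Bose-Einstein condensate*, arXiv:1711.06478.

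[13] A. Contreras, D. E. Pelinovsky, and V. Slastikov, *Domain walls in the coupled Gross-Pitaevskii equations with the harmonic potential*, arXiv:2110.00422.

[14] A. Aftalion and C. Sourdis, *Interface layer of a two-component Bose-Einstein condensate*, arXiv:1509.08328.

[15] A. Farina, B. Sciunzi, and N. Soave, Commun. Contemp. Math. **22**, 1950044 (2020).

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[17] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[18] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chap. 8.

[20] B. Opic and A. Kufner, *Hardy-type Inequalities* (Longman, 1990).

[21] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

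[22] H. Berestycki, L. A. Caffarelli, and L. Nirenberg, Commun. Pure Appl. Math. **50**, 1089 (1997).
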